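\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm,float}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\gain}{\textnormal{\textsc{Gain}}}
\newcommand{\offer}{\textnormal{\textsc{Offer}}}
\newcommand{\build}{\textnormal{\textsc{Build}}}

\title{Set Aside, Sample, Double:\\ A Short Proof for Dynamic Submodular Maximization over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximizing a monotone submodular function under a matroid constraint while elements of an $n$-element ground set are inserted and deleted. Banihashem, Goudarzi, Hajiaghayi, Jabbarzade, and Monemizadeh~\cite{BGHJM26} recently proved that an expected $(4+\eps)$-approximation can be maintained against an oblivious adversary with $\mathrm{poly}(\log n,\eps^{-1})$ expected amortized oracle queries per update.

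We give a short, self-contained proof of their theorem through a different algorithm. It rebuilds its layers on a fixed schedule. To build a layer, it repeatedly sets aside the elements of largest gain, samples the others, and doubles the sampling rate. It does not guess the optimum, group elements by value, or estimate sample sizes, and its analysis needs no concentration inequality or potential function. The amortized query complexity is $O(\eps^{-1}\log^3 n)$ for $\eps\le1$, and this bound holds for every outcome of the random choices.
\end{abstract}

\section{Introduction}

A service that displays a few items from a large catalog usually wants them to cover many interests while respecting quotas on categories or providers. Coverage is naturally modeled by a monotone submodular function $f$, and the quotas by a matroid. When the catalog changes often, the selection has to be repaired at a cost far below that of recomputing it.

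In the \emph{fully dynamic} version of the problem, each update inserts or deletes one element of a ground set $\cN$ of size $n$. After each update, the algorithm must hold an independent set of active elements whose value is close to the best possible. D\"utting et al.~\cite{DFLNZ25} and Banihashem et al.~\cite{BBGHJM24} obtained $(4+\eps)$-approximations with update times that are, up to logarithmic factors, quadratic and linear in the rank $k$, respectively. The question of polylogarithmic update time was then settled in~\cite{BGHJM26}. The purpose of this paper is to prove that result more simply.

\paragraph{Overview of Our Algorithm.}
As in the works above, we run the swapping algorithm of Chakrabarti and Kale~\cite{CK15} on the elements in a carefully chosen order. The \emph{gain} of an element is the weight it would receive if it were offered to the swapping algorithm now, and is zero if it would be rejected. Gains never increase. Once all active elements have gain zero, we have a $4$-approximation, except that the solution may contain deleted elements. The task is to make those elements carry little weight.

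We keep $O(\log n)$ layers. Layer $\ell$ continues the run of layer $\ell+1$ and is rebuilt every $2^\ell$ updates, so it must withstand $d=2^\ell-1$ deletions. It is built in $O(\log n)$ rounds. With $q=\Theta(1/\eps)$, a round sets aside the $qd$ candidates of largest gain and offers each remaining candidate with probability $p$. Then $p$ is doubled, until it reaches $1$. The elements set aside are left to the layer below.

The main observation is that \emph{each round pays for the deletions of the next}. Suppose the largest gain remaining in a round is $\gamma$. Then any $d$ elements contribute at most $pd\gamma$ to that round in expectation. On the other hand, the $qd$ elements just set aside had gain at least $\gamma$ throughout the previous round, where they were sampled at rate $p/2$. Averaged over the whole run, the previous round therefore collects at least $q/2$ times what the adversary can remove from this one. Lemma~\ref{lem:robust} makes this precise.

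\begin{theorem}\label{thm:main}
For every $\eps>0$, there is a randomized fully dynamic algorithm for monotone submodular maximization under a matroid constraint with the following guarantees. Against an oblivious adversary, after each update it holds an independent set of active elements whose expected value is at least $1/(4+\eps)$ times the current optimum. For every outcome of its random choices, it makes $O((1+\eps^{-1})\log^3 n)$ amortized oracle queries per update, where $n=|\cN|$.
\end{theorem}

We now compare the two proofs. The algorithm of~\cite{BGHJM26} runs one copy for each guess of the optimum. A layer in each copy selects a largest bucket of elements with nearly equal marginals, and finds a sample size for that bucket by repeated simulation. Both the number of layers and the rebuilding times are random. The analysis must therefore establish the accuracy of the estimates, show that sample distributions are preserved by updates, bound the number of layers with a potential function, and charge the rebuilds to updates. None of these steps occurs here. Comparing consecutive rounds takes the place of guesses, buckets, and estimates. Because the schedule is fixed, the deletions that a layer faces are independent of its coins, and the query bound is a direct count.

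\subsection{Related Work}

Dynamic submodular maximization was first studied under a cardinality constraint by Lattanzi et al.~\cite{LMNTZ20} and Monemizadeh~\cite{Mon20}. See~\cite{BBGHJM23} for a $(2+\eps)$-approximation with polylogarithmic update time in that setting, and~\cite{BBGHJM25} for matchings. Chen and Peng~\cite{CP22} showed that improving on the factor $2$ by a constant requires polynomially many queries per update.

Much of our construction is borrowed. The swapping rule is from~\cite{CK15}. Measuring marginals against all elements ever accepted, so that rejections are permanent, and finding swaps by binary search both appear in~\cite{DFLNZ25,BBGHJM24,BGHJM26}. Lemmas~\ref{lem:offer} and~\ref{lem:value} are thus known in substance. We prove them directly, using the usual level-set view of weighted matroids. The schedule is the binary counter of Bentley and Saxe~\cite{BS80}, and layers of geometrically decreasing robustness were used in~\cite{LMNTZ20,DFLNZ25}.

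The closest precedent for our layered structure is the framework of D\"utting et al.~\cite{DFLNSZ26}, whose goal is to limit changes to the solution. It also runs a deletion-robust swapping routine at prescheduled times and passes the unprocessed candidates to the next layer. Following Zhang, Tatti, and Gionis~\cite{ZTG22}, that routine samples with probability inversely proportional to marginal value. It reevaluates every candidate after each accepted element, whereas our routine does so only $O(\log n)$ times in all.

Reserving the most valuable elements is a standard device for deletion robustness~\cite{KZK18,ZTG22}. Alternating between sampling and reevaluation is familiar from~\cite{KMVV13}, and geometrically growing random samples from~\cite{BFS12}. Our contribution is their combination in the procedure \build{}, together with its analysis in Lemma~\ref{lem:robust}.

\subsection{Preliminaries}

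We write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$. For a function $h$ on elements, $h(X)$ denotes $\sum_{e\in X}h(e)$. We assume $n\ge 2$ and fix an order on $\cN$ for scanning sets and breaking ties.

\paragraph{Submodular functions.}
Let $f:2^{\cN}\to\mathbb{R}_{\ge0}$ and $f(e\mid X)=f(X+e)-f(X)$. We assume that $f$ is monotone and submodular, that is, $f(e\mid X)\ge f(e\mid Y)\ge0$ whenever $X\subseteq Y$. We also assume $f(\emptyset)=0$. This loses nothing, since an approximation guarantee for $f-f(\emptyset)$ implies the same guarantee for $f$.

\paragraph{Matroids.}
Let $(\cN,\cI)$ be a matroid. The span of $X$ consists of the elements whose addition to $X$ does not raise its rank, and a circuit is a minimal dependent set. We use the following textbook facts~\cite{Oxley}.
\begin{itemize}
\item If $X\subseteq\spn(Y)$, then $\spn(X)\subseteq\spn(Y)$. If in addition $X\in\cI$, then $|X|\le|Y|$.
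\item If $S\in\cI$ and $e\notin S$, then $e\in\spn(S)$ exactly when $S+e\notin\cI$. In that case $S+e$ contains a unique circuit $Z$, and every $x\in Z$ satisfies $S+e-x\in\cI$ and $x\in\spn(Z-x)$.
\end{itemize}

\paragraph{Oblivious adversarial model.}
The update sequence is fixed before any coin is tossed. It may have any length, and deleted elements may be inserted again. We let $N_t$ be the set of active elements after $t$ updates, with $N_0=\emptyset$.

\paragraph{Query complexity.}
As in~\cite{BGHJM26}, update time is measured by the number of calls to a value oracle for $f$ and an independence oracle for $\cI$. Both oracles accept arbitrary subsets of $\cN$. The remaining computation is also polylogarithmic, as we note in Section~\ref{sec:query}.

\section{Algorithms}

The algorithm has two parameters,
\[
L=\lceil\log_2 n\rceil\qquad\text{and}\qquad q=8+\lceil 32/\eps\rceil .
\]

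\paragraph{Swapping (\gain{} and \offer):}
A \emph{state} is a triple $\sigma=(U,S,w)$. Here $U$ is the set of elements accepted so far, $S\subseteq U$ is independent, and $w$ assigns a positive weight to each element of $U$. Every state we consider is obtained from the \emph{empty state}, in which $U=S=\emptyset$, by calls to \offer. For $\theta>0$, put $S_{\ge\theta}=\{u\in S:w(u)\ge\theta\}$.

\begin{algorithm}[H]
\caption{Swapping, on a state $\sigma=(U,S,w)$}
\begin{algorithmic}[1]
\Function{Gain}{$e$}
  \State $m\gets f(e\mid U)$
  \State \textbf{if} $m>0$ and $S_{\ge m/2}+e\in\cI$ \textbf{then return} $m$ \textbf{else return} $0$
\EndFunction
\Procedure{Offer}{$e$}
  \If{$\gain(e)>0$} \Comment{$e$ is \emph{accepted}}
    \State $w(e)\gets\gain(e)$, \quad $U\gets U+e$, \quad $S\gets S+e$
    \State \textbf{if} $S\notin\cI$ \textbf{then} remove from $S$ a lightest element of its unique circuit
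  \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

We call $\gain(e)$ the gain of $e$ in $\sigma$. Elements of $U$ have marginal value zero, so no element is accepted twice and weights never change. For an element with $m=f(e\mid U)>0$, the gain is zero exactly when $e\in\spn(S_{\ge m/2})$.

\paragraph{Building a layer (\build):}
This procedure takes a state, a set $C$ of candidates, and an integer $d\ge0$. It works on a copy of the state, and returns the resulting state together with a \emph{reserve} $R$ of postponed candidates. All coins are independent.

\begin{algorithm}[H]
\caption{Building a layer}
\begin{algorithmic}[1]
\Procedure{Build}{$\sigma,C,d$}
  \State $R\gets\emptyset$
  \For{$i\gets0$ to $2L$} \Comment{round $i$}
    \State move the $\min\{qd,|C|\}$ elements of $C$ with the largest current gains from $C$ to $R$\label{ln:move}
    \For{$e\in C$}
      \State with probability $p_i=2^{i-2L}$, call $\offer(e)$
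    \EndFor
  \EndFor
  \State \Return $(\sigma,R)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Handling updates:}
Each layer $\ell\in\{0,\dots,L\}$ stores a state $\sigma_\ell$ and a reserve $R_\ell$. These are initially empty, and we regard this as a build with no candidates at time $0$. Insertions and deletions are handled by the same procedure.

\begin{algorithm}[H]
\caption{Main algorithm, run after update $t\ge1$}
\begin{algorithmic}[1]
\If{$2^L$ divides $t$}
  \State $(\sigma_L,R_L)\gets\build(\text{empty state},\,N_t,\,2^L-1)$
\EndIf
\For{$\ell\gets L-1$ down to $0$}
  \If{$2^\ell$ divides $t$}
    \State $C\gets N_t\cap\bigl(R_{\ell+1}\cup\{\text{elements inserted in the last $2^\ell$ updates}\}\bigr)$
    \State $(\sigma_\ell,R_\ell)\gets\build(\sigma_{\ell+1},\,C,\,2^\ell-1)$
  \EndIf
\EndFor
\State the solution is $S\cap N_t$, where $\sigma_0=(U,S,w)$
\end{algorithmic}
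\end{algorithm}

\section{Analysis}

Fix a time $t$, and let $\OPT=\max\{f(O):O\subseteq N_t,\ O\in\cI\}$. Layer $\ell$ was last built at time $t_\ell=2^\ell\lfloor t/2^\ell\rfloor$. Every rebuild of layer $\ell+1$ is followed by a rebuild of layer $\ell$ in the same update. Hence the current $\sigma_\ell$ was built from the current $\sigma_{\ell+1}$ and $R_{\ell+1}$. In particular, $\sigma_L,\dots,\sigma_0$ are successive states of a single sequence of offers.

\subsection{Deterministic Properties}

We first describe the effect of one offer.

\begin{lemma}\label{lem:offer}
The call $\offer(e)$ does not increase the gain of any element, and it leaves $e$ with gain zero. If $e$ is accepted, then $w(S)$ increases by at least $w(e)/2$.
\end{lemma}

\begin{proof}
If $e$ is not accepted, then its gain is zero and nothing changes. Suppose it is accepted, and let $U',S'$ be the new sets. Since $e\in U'$, its new gain is zero.

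Suppose an element $x$ is removed from the circuit $Z\subseteq S+e$. Since $S_{\ge w(e)/2}+e$ is independent, $Z$ contains an element of weight less than $w(e)/2$. Thus $w(x)<w(e)/2$. This proves the last claim, which is immediate when nothing is removed.

Next, $\spn(S_{\ge\theta})\subseteq\spn(S'_{\ge\theta})$ for every $\theta>0$. Indeed, only $x$ can leave $S_{\ge\theta}$. If it does, then $Z-x\subseteq S'_{\ge\theta}$ because $x$ is lightest in $Z$, and $Z-x$ spans $x$.

Finally, take any element $y$, and let $m=f(y\mid U)$ and $m'=f(y\mid U')\le m$. If the old gain of $y$ is $m$, or if $m'=0$, then its gain does not increase. Otherwise,
\[
y\in\spn(S_{\ge m/2})\subseteq\spn(S'_{\ge m/2})\subseteq\spn(S'_{\ge m'/2}),
\]
so its new gain is zero.
\end{proof}

The next lemma shows that the layers together account for every active element.

\begin{lemma}\label{lem:cover}
Every element of $N_t$ has gain zero in $\sigma_0$.
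\end{lemma}

\begin{proof}
We show by downward induction on $\ell$ that every $e\in N_{t_\ell}\setminus R_\ell$ has gain zero in $\sigma_\ell$. This suffices, because $t_0=t$ and layer $0$ is built with $d=0$, so that $R_0=\emptyset$.

If $e$ was a candidate when layer $\ell$ was built, then it was offered in the last round, where $p_{2L}=1$. Lemma~\ref{lem:offer} then gives the claim. This covers the case $\ell=L$. If $e$ was not a candidate, then $e\notin R_{\ell+1}$ and $e$ was not inserted in the $2^\ell$ updates ending at time $t_\ell$. As $t_\ell-t_{\ell+1}\le2^\ell$, it follows that $e\in N_{t_{\ell+1}}\setminus R_{\ell+1}$. So $e$ has gain zero in $\sigma_{\ell+1}$ by induction, and in $\sigma_\ell$ by Lemma~\ref{lem:offer}.
\end{proof}

\subsection{Approximation Before Deletions}

We now relate the weights in the final state to the objective.

\begin{lemma}\label{lem:value}
The state $\sigma_0=(U,S,w)$ satisfies:
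\begin{enumerate}
\item[(a)] $w(X)\le f(X)$ for all $X\subseteq U$;
\item[(b)] $f(U)=w(U)\le2w(S)$;
\item[(c)] $\OPT\le4w(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $U$ in order of acceptance. The weight of each element is its marginal value with respect to all its predecessors, so $f(U)=w(U)$ by telescoping. By submodularity, this weight is at most the marginal value with respect to its predecessors in $X$, which gives (a). Summing the last claim of Lemma~\ref{lem:offer} over all acceptances completes (b).

For (c), let $O\subseteq N_t$ be optimal. For $\theta>0$, put $O_\theta=\{o\in O:f(o\mid U)\ge2\theta\}$. Each $o\in O_\theta$ has positive marginal value and, by Lemma~\ref{lem:cover}, zero gain. Hence $o\in\spn(S_{\ge f(o\mid U)/2})\subseteq\spn(S_{\ge\theta})$. Since $O_\theta$ is independent, $|O_\theta|\le|S_{\ge\theta}|$. Therefore
\[
\sum_{o\in O}f(o\mid U)=2\int_0^\infty|O_\theta|\,d\theta\le2\int_0^\infty|S_{\ge\theta}|\,d\theta=2w(S).
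\]
By monotonicity, submodularity, and (b), we get $f(O)\le f(U)+\sum_{o\in O}f(o\mid U)\le4w(S)$.
\end{proof}

\subsection{Randomized Properties of a Layer}

The following lemma is the core of the proof. It says that no fixed set of $d$ elements carries much of the weight accepted by \build.

\begin{lemma}\label{lem:robust}
Fix the input of a call $\build(\sigma,C,d)$ and a set $D\subseteq\cN$ with $|D|\le d$. Let $\mu\ge0$ be an upper bound on the gains in $\sigma$ of the elements of $C\setminus D$. Then the set $A$ of elements accepted during the call satisfies
\[
\Ex{w(A\cap D)}\le\frac2q\,\Ex{w(A)}+\frac{\mu}{q\,2^L}.
\]
\end{lemma}

\begin{proof}
We may assume $d\ge1$. In round $i$, let $T_i$ be the set moved to the reserve, $C_i$ the set of candidates that remain, and $A_i$ the set of elements accepted. Let $\gamma_i$ be the largest gain in $C_i$ at the start of the round, with $\gamma_i=0$ if $C_i=\emptyset$. By line~\ref{ln:move},
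\begin{equation}\label{eq:top}
\text{if $\gamma_i>0$, then $T_i$ has $qd$ elements, each of gain at least $\gamma_i$ at the start of round $i$.}
\end{equation}

For $e\in C_i$, let $h_i(e)$ be the gain of $e$ just before its coin is tossed in round $i$. Put $h_i(e)=0$ for $e\notin C_i$. The element $e$ contributes $h_i(e)$ to $w(A_i)$ if its coin succeeds, and nothing otherwise. This coin is independent of everything that precedes it, so
\begin{equation}\label{eq:coin}
\Ex{w(A_i\cap X)}=p_i\,\Ex{h_i(X)}\qquad\text{for every fixed }X\subseteq\cN .
\end{equation}
Since gains never increase, $h_i(D)\le d\gamma_i$.

Let $i\ge1$. The set $T_i$ is contained in $C_{i-1}$, and the gains of its elements during round $i-1$ were at least their gains at the start of round $i$. Thus \eqref{eq:top} gives $h_{i-1}(\cN)\ge qd\gamma_i\ge q\,h_i(D)$. Using \eqref{eq:coin} twice, together with $p_i=2p_{i-1}$, we obtain
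\[
\Ex{w(A_i\cap D)}=p_i\,\Ex{h_i(D)}\le\frac{2p_{i-1}}{q}\,\Ex{h_{i-1}(\cN)}=\frac2q\,\Ex{w(A_{i-1})}.
\]

It remains to treat round $0$. If $\gamma_0>0$, then $|T_0|=qd>|D|$, so $T_0$ contains an element outside $D$. By \eqref{eq:top}, $\gamma_0\le\mu$. Also $qd\le n\le2^L$ in this case. Hence in all cases
\[
\Ex{w(A_0\cap D)}\le p_0\,d\gamma_0\le 4^{-L}\cdot\frac{2^L}{q}\cdot\mu=\frac{\mu}{q\,2^L}.
\]
Summing over the rounds proves the lemma.
\end{proof}

\subsection{Effect of Deletions on the Approximation}

Applying Lemma~\ref{lem:robust} once to each layer yields the first guarantee of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:approx}
Let $\sigma_0=(U,S,w)$. The solution $S\cap N_t$ is independent, and $\Ex{f(S\cap N_t)}\ge\OPT/(4+\eps)$.
\end{theorem}

\begin{proof}
The solution is a subset of $S$, so it is independent. Let $U_\ell$ be the set of elements accepted during the build of layer $\ell$ at time $t_\ell$. These sets partition $U$. Put $D_\ell=N_{t_\ell}\setminus N_t$. This set depends only on the update sequence, and $|D_\ell|\le t-t_\ell\le2^\ell-1$.

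All candidates of that build lie in $N_{t_\ell}$. Consequently $U_\ell\setminus N_t=U_\ell\cap D_\ell$, and every candidate $e\notin D_\ell$ is active at time $t$. If such an $e$ has positive gain, then $\{e\}\in\cI$, so its gain is at most $f(\{e\})\le\OPT$.

Condition on all coins tossed before the build, which fixes its input. Apply Lemma~\ref{lem:robust} with $D=D_\ell$ and $\mu=\OPT$, and then remove the conditioning. This gives
\[
\Ex{w(U_\ell\setminus N_t)}\le\frac2q\,\Ex{w(U_\ell)}+\frac{\OPT}{q\,2^L}.
\]
Sum over the $L+1\le2^L$ layers and use Lemma~\ref{lem:value}(b) and (c):
\[
\Ex{w(U\setminus N_t)}\le\frac2q\,\Ex{w(U)}+\frac{\OPT}{q}\le\frac8q\,\Ex{w(S)}.
\]
By Lemma~\ref{lem:value}(a), $f(S\cap N_t)\ge w(S\cap N_t)\ge w(S)-w(U\setminus N_t)$. Hence
\[
\Ex{f(S\cap N_t)}\ge\Bigl(1-\frac8q\Bigr)\Ex{w(S)}\ge\Bigl(1-\frac8q\Bigr)\frac{\OPT}{4}\ge\frac{\OPT}{4+\eps},
\]
where the last step uses $q\ge8+32/\eps$.
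\end{proof}

\subsection{Query Time}\label{sec:query}

The second guarantee of Theorem~\ref{thm:main} follows by counting.

\begin{theorem}\label{thm:time}
For every $t$ and every outcome of the coins, the first $t$ updates use $O(t\,qL^3)$ oracle queries.
\end{theorem}

\begin{proof}
Evaluating a gain takes at most three queries. To perform a swap, list $S+e$ by decreasing weight. A prefix of this list is dependent exactly when it contains the unique circuit. The last element of the shortest dependent prefix is therefore a lightest element of the circuit, and binary search finds it with $O(L)$ queries.

A call to \build{} with candidate set $C$ evaluates $O(|C|)$ gains in each of its $2L+1$ rounds, and accepts at most $|C|$ elements. So it uses $O(L|C|)$ queries.

Layer $L$ is built with $|C|\le n\le2^L$. For $\ell<L$, each round of layer $\ell+1$ reserves at most $q2^{\ell+1}$ elements, so layer $\ell$ is built with
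\[
|C|\le|R_{\ell+1}|+2^\ell\le(2L+1)\,q\,2^{\ell+1}+2^\ell=O(qL2^\ell).
\]
Layer $\ell$ is rebuilt $\lfloor t/2^\ell\rfloor$ times, at a cost of $O(qL^22^\ell)$ each time. Summing over the $L+1$ layers gives the bound.
\end{proof}

Theorems~\ref{thm:approx} and~\ref{thm:time} together prove Theorem~\ref{thm:main}.

\paragraph{Work outside the oracles.}
States need not be copied. Keep one working state, with $S$ in a balanced search tree ordered by weight, and a log of acceptances. To recover $\sigma_{\ell+1}$, undo the end of the log, charging each undone step to the moment it was performed. Each query concerns $U$ or a prefix of $S$, with at most one extra element, and can be passed to the oracle by reference. Sorting candidates and tossing coins cost $O(L)$ per candidate per round. Editing the solution $S\cap N_t$ costs $O(L)$ per change to $S$ or $N_t$. With unit-cost oracle calls, the amortized running time is thus $O((1+\eps^{-1})\log^4 n)$.

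\end{document}
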